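\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{The sharp flow condition for compactness of the
$\bar\partial$-Neumann operator in $\bb C^2$, and its relation to
properties $(P)$ and $(\widetilde P)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Straube's sufficient condition for compactness of the
$\bar\partial$-Neumann operator in $\bb C^2$ involves flows of length
$\vp$ and balls of radius $\vp^{C_3}$, with $C_3<3/2$. We show that any
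fixed multiple of $\vp^2$ suffices as radius, and that no radius
$o(\vp^2)$ does. The condition implies McNeal's property
$(\widetilde P)$, but not Catlin's property $(P)$. We also construct a
smooth bounded pseudoconvex domain in $\bb C^2$ on which compactness
holds and $(\widetilde P)$ fails.
\end{abstract}

\bigskip
Let $\Omega$ be a bounded pseudoconvex domain in $\bb C^2$ with
$C^\infty$ boundary, and let $N$ be its $\bar\partial$-Neumann operator,
the inverse of $\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$
on square integrable $(0,1)$-forms. We are concerned with recognizing
from the boundary whether $N$ is compact. Background on this problem and
its applications can be found in [\ref{FS1}] and [\ref{St2}].

There are two standard sufficient conditions. Write
$H_\varphi(\xi)=\sum\varphi_{j\bar k}\xi_j\bar\xi_k$ for the complex
Hessian. The boundary has Catlin's property $(P)$ ([\ref{C}], see also
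[\ref{Si}]) if for every $M$ there is a $C^2$ function $\varphi$ on a
neighborhood of $b\Omega$ with $H_\varphi(\xi)\ge M|\xi|^2$ and
$0\le\varphi\le1$. It has McNeal's property $(\widetilde P)$
([\ref{McN}]; we use the formulation near the boundary, as in
[\ref{FS3}], [\ref{St2}]) if the same holds with the bound on $\varphi$
replaced by $|\partial\varphi(\xi)|^2\le H_\varphi(\xi)$. Then
\begin{equation}\label{chain}
(P)\ \Longrightarrow\ (\widetilde P)\ \Longrightarrow\ N\text{ is compact}.
\end{equation}
The three properties are equivalent on locally convexifiable domains
([\ref{FS1}]) and on smooth Hartogs domains in $\bb C^2$ ([\ref{CF}],
[\ref{FS3}]). Wang, Yuan and Zhang ([\ref{WYZ}]) recently found a smooth
domain in $\bb C^3$ where $N$ is compact and $(\widetilde P)$ fails. Its
boundary contains an analytic disc, which in $\bb C^2$ would rule out
compactness ([\ref{FS1}]). To our knowledge, it has remained open
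whether $(\widetilde P)$ is necessary for compactness in $\bb C^2$, and
whether $(P)$ and $(\widetilde P)$ differ at all (compare [\ref{MS1}]).

A sufficient condition of another kind is due to Straube ([\ref{St1}]).
It requires that, for a sequence of times $\vp\to0$, the points of
infinite type in any ball of radius $C_2\vp^{C_3}$ can be moved to points
of finite type by a complex tangential flow of length $\vp$. Here
$1\le C_3<3/2$. Munasinghe and Straube extended the result to $\bb C^n$
([\ref{MS1}]), and proved an analogue for the tangential complex in
which, on three dimensional boundaries, $C_3<5/3$ is allowed
([\ref{MS2}], Theorem 2). It is shown in [\ref{St1}] that some lower
bound on the radii is needed, but the correct bound is not determined.
Both [\ref{St1}] and [\ref{MS1}] ask whether the condition can hold when
$(\widetilde P)$ fails. We settle these questions in $\bb C^2$.

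\bigskip
Throughout, $K$ is the set of boundary points of infinite type, $B(P,r)$
is the open ball with center $P$ and radius $r$, and $\cl F_Z^t$ is the
flow of a smooth real vector field $Z$. Divergences on $b\Omega$ are
taken with respect to surface measure.

\begin{thm}\label{t1}
Let $\Omega$ be a smooth bounded pseudoconvex domain in $\bb C^2$.
Suppose there are $C_1,C_2>0$ and positive numbers $\vp_j\to0$ with the
following property. For every $j$ and every $P\in K$ there is a real
complex tangential field $Z$ on an open subset of $b\Omega$, with
$|Z|\le1$ and $|\dv Z|\le C_1/\vp_j$, whose flow exists on
$B(P,C_2\vp_j^2)\cap K$ up to time $\vp_j$ and satisfies
\begin{equation}\label{flow}
\cl F_Z^{\vp_j}\big(B(P,C_2\vp_j^2)\cap K\big)\subseteq b\Omega\setminus K .
\end{equation}
Then $b\Omega$ has property $(\widetilde P)$, and $N$ is compact.
\end{thm}

Both the radius and the conclusion are optimal, even for the more
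restricted fields of [\ref{St1}]. Given a positive function $r(\vp)$, say
that $\Omega$ satisfies the \emph{flow condition with radii $r$} if the
hypothesis of Theorem \ref{t1} holds with $r(\vp_j)$ in place of
$C_2\vp_j^2$, and with fields of unit length whose divergences are
bounded independently of $j$ and $P$.

\begin{thm}\label{t2}
{\rm(a)} If $r(\vp)/\vp^2\to0$ as $\vp\to0$, there is a smooth bounded
pseudoconvex domain in $\bb C^2$ that satisfies the flow condition with
radii $r$ and on which $N$ is not compact.

{\rm(b)} For every $C_3>1$ there is a smooth bounded pseudoconvex domain
in $\bb C^2$ that satisfies the flow condition with radii $\vp^{C_3}$ and
whose boundary does not have property $(P)$.
\end{thm}

Thus the theorem of [\ref{St1}] holds with an exponent $C_3\ge1$ if and
only if $C_3\le2$. It covers domains without $(P)$, but never a domain
without $(\widetilde P)$. Compact examples of the latter kind exist
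nevertheless.

\begin{thm}\label{t3}
There is a smooth bounded pseudoconvex domain in $\bb C^2$ on which $N$
is compact and whose boundary does not have property $(\widetilde P)$.
\end{thm}

Theorem \ref{t1}, Theorem \ref{t2}(b) with $C_3=5/4$, and Theorem
\ref{t3} together give the following.

\begin{cor}
On smooth bounded pseudoconvex domains in $\bb C^2$, neither implication
in \eqref{chain} can be reversed.
\end{cor}

\begin{rem}
The transport and overlap argument behind Theorem \ref{t1} is that of
[\ref{St1}]. We gain in two places. Complex tangential curves of length
$\vp$ stay in a slab of thickness $O(\vp^2)$, so the overlap count is two
dimensional; this gives $C_3<2$. The endpoint and property
$(\widetilde P)$ come from applying the argument to a single measure on
$K$, supplied by the Proposition below. The duality in the Proposition is
modeled on the Donsker--Varadhan formula ([\ref{DV}]), and its
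regularization step is a degenerate version of an estimate of Bogachev
and R\"ockner ([\ref{BR}]).
\end{rem}

\begin{rem}
The domains in Theorem \ref{t2} are built from Riemann surfaces with more
and more sheets, in the manner of Wermer's construction ([\ref{W}]). The
domain in Theorem \ref{t3} starts from a flat boundary piece with many
small strictly pseudoconvex holes, as do the Hartogs examples in
[\ref{Si}], [\ref{M}], [\ref{CF}]. The idea that holonomy around holes
can force compactness (the Aharonov--Bohm effect) is due to Christ and Fu
([\ref{CF}]). They also showed, by a pigeonhole argument, that this
effect cannot separate compactness from $(P)$ on smooth Hartogs domains,
where the holonomies commute. Ours do not commute, and their commutators
supply enough independent phases to defeat that argument.
\end{rem}

\begin{rem}
We do not obtain a geometric condition that is both necessary and
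sufficient for compactness. Nor do we address the optimal radii in
$\bb C^n$ for $n\ge3$.
\end{rem}

\bigskip
We turn to the proofs, beginning with the known facts that we use. Put
$Q(u)=\|\bar\partial u\|^2+\|\bar\partial^*u\|^2$. The operator $N$ fails
to be compact if and only if there are forms
$u_j\in C^\infty_{(0,1)}(\overline\Omega)\cap\operatorname{dom}\bar\partial^*$
with
\begin{equation}\label{seq}
\|u_j\|=1,\qquad \sup\nolimits_jQ(u_j)<\infty,\qquad u_j\to0\text{ weakly in }L^2 .
\end{equation}
By interior ellipticity and the subelliptic estimate at strictly
pseudoconvex points, such a sequence tends to zero in $L^2$ on compact
subsets of $\overline\Omega\setminus W$, where $W$ is the set of weakly
pseudoconvex points (see [\ref{St2}] for these facts). If $T$ is a smooth
field on $\overline\Omega$ that is complex tangential on $b\Omega$, then
\begin{equation}\label{max}
\|u\|^2+\sum\nolimits_k\|\partial u/\partial\bar z_k\|^2+\|Tu\|^2\le C_TQ(u),
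\qquad u\in C^\infty_{(0,1)}(\overline\Omega)\cap\operatorname{dom}\bar\partial^* ,
\end{equation}
with derivatives acting on coefficients. This combines the basic estimate
with the maximal estimate in $\bb C^2$ ([\ref{D}]). The extension of $T$
off the boundary does not matter: if $\rho$ is a defining function, then
$\rho u$ vanishes on $b\Omega$, and so $\|\rho\nabla u\|^2\le CQ(u)$.

Let $L$ be a tangential $(1,0)$ field of unit length. The fields
$X=L+\bar L$ and $Y=i(L-\bar L)$ form an orthonormal frame of the complex
tangent bundle. Put $\nabla_b=(X,Y)$ and $\Delta_b=X^2+Y^2$, so that
$|\nabla_b\varphi|=2|L\varphi|$ for real $\varphi$. A point belongs to $K$
exactly when the Levi form $H_\rho(L)$ and all its iterated derivatives
along $X$ and $Y$ vanish there ([\ref{Ko}], [\ref{DA}]). We have
$L\bar L\varphi=H_\varphi(L)+\sum(L\bar L_k)\varphi_{\bar k}$. Taking
$\varphi=\rho$ shows that, on $W$, the last term is a bounded multiple of
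$\bar L\varphi$. Hence, for real $\varphi$,
\begin{equation}\label{hess}
|4H_\varphi(L)-\Delta_b\varphi|\le C|\nabla_b\varphi|\qquad\text{on }W .
\end{equation}

Say that a probability measure $\mu$ on $b\Omega$ has \emph{finite
energy} if
\begin{equation}\label{fe}
\Big|\int X\varphi\,d\mu\Big|+\Big|\int Y\varphi\,d\mu\Big|
\le C\|\varphi\|_{L^2(\mu)},\qquad\varphi\in C^\infty(b\Omega).
\end{equation}
For example, $v^2dS$ has finite energy if $\|v\|_{L^2}=1$ and
$\nabla_bv\in L^2$, where $dS$ is surface measure.

\begin{lem}\label{l1}
{\rm(i)} If $\mu$ has finite energy and a smooth function $g$ vanishes on
$\supp\mu$, then so do $Xg$ and $Yg$. In particular, a finite energy
measure supported in $W$ is supported in $K$.

{\rm(ii)} If $u_j$ satisfies \eqref{seq}, every weak limit of
$|u_j|^2dV$ is a finite energy measure supported in $K$.
\end{lem}

\begin{proof}
For (i), apply \eqref{fe} to $\varphi g$. In (ii), a limit $\mu$ is a
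probability measure on $W$. If $T$ is an extension of $X$ or $Y$ to
$\overline\Omega$, then
$\int_\Omega(T\varphi+\varphi\dv T)|u_j|^2=-2\re\int_\Omega\varphi\langle Tu_j,u_j\rangle$.
By \eqref{max}, the right side is $O(\|\varphi u_j\|)$, and \eqref{fe}
follows in the limit.
\end{proof}

\begin{prop}
Property $(\widetilde P)$ fails if and only if $K$ supports a measure of
finite energy.
\end{prop}

\begin{proof}
Halving $\varphi$ shows that $(\widetilde P)$ is equivalent to the
existence, for every $M$, of a function $\varphi$ with
\begin{equation}\label{pt}
H_\varphi(\xi)-|\partial\varphi(\xi)|^2>M|\xi|^2\qquad\text{on }b\Omega,\quad\xi\ne0 .
\end{equation}
If $\mu$ has finite energy and is supported in $W$, then \eqref{hess} and
\eqref{fe} give
\[
4\int\big(H_\varphi(L)-|L\varphi|^2\big)d\mu
\le C\|\nabla_b\varphi\|_{L^2(\mu)}-\|\nabla_b\varphi\|^2_{L^2(\mu)}\le C^2/4 .
\]
So \eqref{pt} is impossible for large $M$.

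Conversely, suppose that \eqref{pt} is impossible for some $M>0$. Then no
smooth $\varphi$ satisfies $H_\varphi(L)-|L\varphi|^2>M$ on $W$.
Otherwise $\varphi+a\rho$ would satisfy this inequality on all of
$b\Omega$ for large $a$, and then $\varphi+a\rho+b\rho^2$ would satisfy
\eqref{pt} for large $b$. The continuous functions on $W$ that lie below
$H_\varphi(L)-|L\varphi|^2$ for some $\varphi$ form a convex set,
disjoint from the open convex set of functions greater than $M$. The
Hahn--Banach theorem gives a probability measure $\mu$ on $W$ with
$\int(H_\varphi(L)-|L\varphi|^2)d\mu\le M$ for all $\varphi$. Replace
$\varphi$ by its real multiples and use \eqref{hess} to obtain
\begin{equation}\label{second}
\Big|\int\Delta_b\varphi\,d\mu\Big|\le C\|\nabla_b\varphi\|_{L^2(\mu)} .
\end{equation}

We deduce \eqref{fe} by smoothing $\mu$. For a kernel $k$ on
$b\Omega\times b\Omega$ and $T\in\{X,Y\}$, put
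\[
S_k\psi(p)=\int k(p,q)\psi(q)\,dS(q),\qquad
T^\sharp k=T_pk+T_qk+(\dv T)(q)\,k .
\]
Integration by parts gives $TS_k=S_kT+S_{T^\sharp k}$. Let
$\kappa=(\eta^2+|p-q|^2)^{-2}$. Applying $T_p+T_q$ once or twice to
$|p-q|^2$ yields $O(|p-q|^2)$, so
$|T^\sharp\kappa|+|T^\sharp T^\sharp\kappa|\le C\kappa$. Here and below,
constants do not depend on $\eta$. It follows that $n=S_\kappa1$ satisfies
$|Tn|+|T^2n|\le Cn$. The approximate identity $k=\kappa(p,q)/n(p)$
therefore satisfies
\[
|T^\sharp k|+|T^\sharp T^\sharp k|\le Ck,\qquad S_k1=1,\qquad
S_{T^\sharp k}1=S_{T^\sharp T^\sharp k}1=0 .
\]
Set $\nu(q)=\int k(p,q)d\mu(p)$, $\psi=\log\nu$, and
$I=\int|\nabla_b\psi|^2\nu\,dS$. The triangle inequality gives
$|\psi(q)-\psi(p)|\le4\log(1+|p-q|/\eta)$. Since $b\Omega$ is three
dimensional, the integral of the right side against $k(p,q)dS(q)$ is
bounded. Hence $S_{T^\sharp k}\psi$ and $S_{T^\sharp T^\sharp k}\psi$ are
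bounded, and $\varphi=S_k\psi$ satisfies
\[
T\varphi=S_k(T\psi)+O(1),\qquad
T^2\varphi=S_k(T^2\psi)+2S_{T^\sharp k}(T\psi)+O(1).
\]
By the Cauchy--Schwarz inequality,
$\|\nabla_b\varphi\|_{L^2(\mu)}\le C(\sqrt I+1)$ and
\[
\int\Delta_b\varphi\,d\mu=\int(\Delta_b\psi)\nu\,dS+O(\sqrt I+1)=-I+O(\sqrt I+1).
\]
Now \eqref{second} shows that $I\le C$. So the measures $\nu\,dS$ satisfy
\eqref{fe} uniformly, and letting $\eta\to0$ gives \eqref{fe} for $\mu$.
By Lemma \ref{l1}(i), $\mu$ is supported in $K$.
\end{proof}

\bigskip
We now prove Theorem \ref{t1}. By Lemma \ref{l1}(ii) and the Proposition,
it suffices to show that $K$ supports no measure $\mu$ of finite energy.
Suppose that it does. By \eqref{fe} and the Riesz representation theorem,
there is a complex tangential field $\beta\in L^2(\mu)$ such that
\[
\int Z\varphi\,d\mu=-\int\varphi\,\big(\dv Z+\langle Z,\beta\rangle\big)d\mu
\]
for every smooth complex tangential $Z$ and every $\varphi$ compactly
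supported in the domain of $Z$. Fix $\Lambda>1$ and put
$g=|\beta|^2\mathbf 1_{\{|\beta|>\Lambda\}}$. Take $\vp=\vp_j<1/\Lambda$
so small that $r=C_2\vp^2\le\vp$. Let $\{P_k\}$ be a maximal
$r/2$-separated subset of $K$, and let $Z_k$ be the corresponding fields.
The compact sets $E_k=K\cap\overline{B(P_k,r/2)}$ cover $K$.

Put $E_k^t=\cl F^t_{Z_k}(E_k)$ and $m(t)=\mu(E_k^t)$. Apply the identity
above to $\varphi\circ\cl F_{Z_k}^{-t}$, integrate in $t$, and let
$\varphi$ decrease to the indicator function of $E_k$. This shows that
$m$ is absolutely continuous, with
\[
|m'(t)|=\Big|\int_{E_k^t}\big(\dv Z_k+\langle Z_k,\beta\rangle\big)d\mu\Big|
\le\frac{C_1+1}{\vp}\,m(t)+m(t)^{1/2}\Big(\int_{E_k^t}g\,d\mu\Big)^{1/2}.
\]
By \eqref{flow}, $m(\vp)=0$. Gronwall's inequality for $\sqrt{m+\delta}$,
with $\delta\to0$, and the Cauchy--Schwarz inequality give
\begin{equation}\label{transport}
\mu(E_k)\le e^{C_1+1}\,\vp\int_0^\vp\int_{E_k^t}g\,d\mu\,dt .
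\end{equation}

A complex tangential curve of length at most $\vp$ through a point $q$
stays within $C\vp^2$ of the affine complex tangent line at $q$. So if
$q\in E_k^t$, then $P_k$ lies within $C'r$ of a disc of radius $\vp$ in
that line. As the $P_k$ are $r/2$-separated, this happens for at most
$C(\vp/r)^2$ values of $k$. Summing \eqref{transport} over $k$, we find
\[
1\le C\vp^2(\vp/r)^2\int g\,d\mu=C\,C_2^{-2}\int_{\{|\beta|>\Lambda\}}|\beta|^2d\mu ,
\]
with $C$ independent of $\Lambda$. This is false for large $\Lambda$, and
Theorem \ref{t1} is proved.

\bigskip
Next we prove Theorem \ref{t2}. The idea is to place in the boundary a
many-sheeted Riemann surface on which certain elliptic integrals are
single valued, and to keep only the part where they vary by at most a
constant multiple of $\vp/r$. A flow that winds around two branch points
leaves this part in time $\vp$. Yet the restriction raises the first
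Dirichlet eigenvalue of the surface by only $O(r^2/\vp^4)$, and Brownian
motion is unlikely to notice it.

\medskip
\emph{Perturbations.} Fix a smooth function $\chi$ on $\bb R$ with
$\chi=0$ on $(-\infty,1]$ and $\chi''>0$ on $(1,\infty)$. The function
\begin{equation}\label{rho0}
\rho_0=-\im w+\chi(|z|^2+|w|^2)
\end{equation}
defines a smooth bounded convex domain, and it is strictly
plurisubharmonic off the closed unit ball. We shall add to it a sequence
of small functions supported in $B(0,2)$.

Suppose that $\rho$ is plurisubharmonic, and strictly so off a compact
subset $D$ of the closed unit ball. If $u\in C_0^\infty$ is
plurisubharmonic near $D$ and $\gamma>0$, then
$H_{\rho+\eta u}\ge(1-\gamma)H_\rho$ everywhere for small $\eta>0$. In
particular, let $\sigma$ be smooth and plurisubharmonic near $D$, and let
$u$ agree near $D$ with
\[
\sum\nolimits_{m\ge1}c_m\,\chi\big(1+\sigma+(|z|^2+|w|^2-4)/m\big),
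\]
where the $c_m>0$ decrease rapidly. Then $\rho+\eta u$ equals $\rho$ on
$D\cap\{\sigma\le0\}$ and is strictly plurisubharmonic off this set. We
call this operation \emph{cutting} $D$ down to $D\cap\{\sigma\le0\}$.

All perturbations will be of these types, and each can be as small as we
please. We take their sum to converge in $C^\infty$ and to be small in
$C^2$, and we keep $\prod(1-\gamma)$ positive. The limit then defines a
smooth bounded pseudoconvex domain $\Omega$, and $K$ is contained in each
of the successive sets $D$. At any step we may impose further smallness
conditions on the sum of all later perturbations.

\medskip
\emph{Models.} A \emph{model} for $(\rho,D)$ consists of a Riemann surface
$S$ (possibly disconnected), a local biholomorphism $z:S\to\bb C$, a
holomorphic function $w_S$ on $S$, a compact set $A\subset S$, and a
number $\tau>0$. We require that $\Phi(p,\zeta)=(z(p),w_S(p)+\zeta)$ be
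injective on $S\times\{|\zeta|<2\tau\}$, and that
\[
D=\Phi(A\times\{|\zeta|\le\tau\}),\qquad
\rho\circ\Phi=-\im\zeta\quad\text{on }A\times\{|\zeta|\le\tau\}.
\]
We give $S$ the metric pulled back by $z$. Cutting the unit ball gives a
first model, with $S=\bb C$, $w_S=0$, $A=\{|z|\le1/2\}$ and $\tau=1/2$.
Cutting also allows us to decrease $\tau$, and to replace $A$ by
$A\cap\{\sigma\le0\}$ for any smooth subharmonic $\sigma$ on $S$.

\begin{lem}\label{l2}
Given a model, a holomorphic function $g$ on $S$ with isolated zeros, and
$R>0$, an arbitrarily small perturbation yields a model with
\[
S'=\{(p,\xi)\in S\times\bb C: e^\xi=g(p),\ |\xi|<R+1\},\qquad
A'=\{(p,\xi)\in S':p\in A,\ |\xi|\le R\}.
\]
Moreover, $D'\subseteq D$ and $\Phi'((p,\xi),\zeta')=\Phi(p,\zeta'+i\delta\xi)$
for some $\delta>0$.
\end{lem}

\begin{proof}
Let $u$ be a smooth subharmonic function on $S$ that equals $\log|g|$
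where $|g|\ge e^{-R-1}$. Extend it from a neighborhood of $D$ to an
element of $C_0^\infty$, and add $\delta u$ to $\rho$, with $\delta$ small
and $\delta(R+2)\le\tau$. The function $E=g(p)e^{i\zeta/\delta}$ is
holomorphic near $D$. Cut down to $|E-1|\le1/2$. Near the remaining set,
\[
\zeta'=-i\delta\operatorname{Log}E\quad\text{and}\quad\xi=(\zeta-\zeta')/(i\delta)
\]
are holomorphic, and $e^\xi=g(p)$. Cut down further to $|\xi|\le R$ and
$|\zeta'|\le\tau':=\delta/4$. What remains is
$\Phi'(A'\times\{|\zeta'|\le\tau'\})$, and on it the defining function is
$-\im\zeta+\delta\re\xi=-\im\zeta'$. Distinct values of $\xi$ over the same
$p$ differ by at least $2\pi$, so $\Phi'$ is injective for
$|\zeta'|<2\tau'$.
\end{proof}

\emph{Planar flows.} Let $\vp$ be small, $r=r(\vp)$, and $d=C_0r$, where
$C_0$ is a large absolute constant. In both parts of the theorem,
$\vp/d\to\infty$. Call the points of $d(\bb Z+i\bb Z)$ in the unit disc
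\emph{nodes}, and list them in order of nondecreasing real part. Let
$\ell$ be a multiple of $d$ between $\vp/40$ and $\vp/20$. For each of the
$O(\vp^{-2})$ points $a\in\ell(\bb Z+i\bb Z)$ with $|a|\le3/4$, put
\[
\omega_a=\frac{du}{\sqrt{u^4+4}},\qquad u=\frac{z-a}{50d}.
\]
The four branch points $u=\pm1\pm i$ are nodes. The function
$k_a=|\omega_a/dz|^2$ is single valued, and its integral over $\bb C$ is a
finite absolute constant.

Let $z_0\in r(\bb Z+i\bb Z)$ with $|z_0|\le3/5$. Assign to $z_0$ a node $h$
with $z_0-h\in[\frac d2,\frac{3d}2]\times[-\frac d2,\frac d2]$, and a point
$a$ as above with $h-a\in[\ell,2\ell]^2$. Let $\gamma_1$ and $\gamma_2$ be
the positively oriented boundaries of the rectangles
\[
h+[-\tfrac d2,\re(z_0-h)]\times[-\tfrac{3d}4,\tfrac{3d}4]
\quad\text{and}\quad a+[-50.5d,50.5d]\times[49.5d,50.5d].
\]
Then $\gamma_1$ passes through $z_0$ and surrounds $h$, while $\gamma_2$
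surrounds exactly two branch points of $\omega_a$. Call one of these $b$.

Put $m=\lfloor\vp/(100d)\rfloor$ and form a curve $\gamma$ as follows.
Start at $z_0-id/8$ and run $m-1$ times around $\gamma_1$. Continue along
$\gamma_1$ to its left side, and go straight down to the height of the top
of $\gamma_2$. Go left to the midpoint of that top side, and run $m-1$
times around $\gamma_2$. Round all corners smoothly, in one fixed way,
within distance $d/8$ of the vertices. The curvature of $\gamma$ is
$O(1/d)$, and $\gamma$ keeps a distance at least $d/8$ from $h$ and from
all earlier nodes.

Lift $\gamma$ to the $m$-sheeted surface of $((z-h)/(z-b))^{1/m}$. Each
turn around $\gamma_1$ or $\gamma_2$ changes the sheet by one step, and no
place is passed more than $m$ times. Hence the band of half-width $3r$
about the lift is embedded. It contains all $m$ discs over
$\{|z-z_0|\le2r\}$. Let $V$ be the unit field on the band tangent to the
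curves parallel to $\gamma$. It is the rotated gradient of the signed
distance to $\gamma$, so it is divergence free.

Consider a trajectory of $V$ that starts over $\{|z-z_0|\le2r\}$. We call
its projection to $\bb C$, for times up to $\vp$, a \emph{path belonging
to $h$}. Lengths along parallel curves agree to within ten percent, and
$\gamma_1$ has length at most $7d$. So the trajectory reaches $\gamma_2$
before time $\vp/3$. The length of $\gamma_2$ is between $200d$ and
$204d$. So at any time in $[0.99\vp,\vp]$ the trajectory has made at least
$\vp/(400d)$, and fewer than $m-1$, turns around $\gamma_2$. Each such
turn adds the same nonzero period to $\int\omega_a$. Full turns around
$\gamma_1$ add nothing, and the rest of the path adds $O(1)$. Thus, for a
small absolute constant $c_1>0$,
\begin{equation}\label{wind}
\Big|\int\omega_a\Big|>2\Theta,\qquad\Theta:=c_1\vp/r,
\end{equation}
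along the path up to any time in $[0.99\vp,\vp]$.

\medskip
\emph{The construction.} We proceed in rounds, one for each $\vp_j$. A
round begins with a model in which $A=\{\sigma_1\le0,\dots,\sigma_l\le0\}$
for smooth subharmonic functions $\sigma_i$ on $S$. Choose a small $c>0$
and put $B=\{\sigma_i\le-c\text{ for all }i\}$. Then choose $\vp=\vp_j<1/j$
so small that planar paths of length $\vp$ lift, from any point of $B$, to
paths in a fixed compact subset of the interior of $A$.

Go through the nodes in order, and for each node $h$ apply Lemma \ref{l2}
with $g=z-h$. Once the four branch points of some $\omega_a$ have been
treated, $\omega_a$ is single valued on $S$, and its periods lie in the
period lattice of the elliptic curve. Their two coordinates in this
lattice define two classes in $H^1(S,\bb Z)$. Since $H^1(S,\cl O)=0$,
these are the classes of two zero-free holomorphic functions. Before
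moving to the next node, apply Lemma \ref{l2} to these two functions.
Afterwards $\omega_a=d\xi_a$, with $\xi_a$ holomorphic on $S$.

In each application of the lemma, first choose a large $R'$ and replace
$B$ by $\{(p,\xi):p\in B,\ e^\xi=g(p),\ |\xi|\le R'\}$. Then choose
$R>R'$ so large that the following remains true: if a node is untreated or
is just being treated, the paths belonging to it lift, from points of $B$,
into a compact subset of the interior of $A$. This is possible because
these paths form a compact family and avoid the zeros of $g$.

To finish the round, choose constants $c_a\in\bb C$ and cut $A$ down to
\begin{equation}\label{cut}
B\cap\{|\xi_a-c_a|\le\Theta\text{ for all }a\}.
\end{equation}
This set is again defined by finitely many subharmonic inequalities.
Decrease $\tau$ so that $D$ has volume at most $1/j$. The choices of $c$,
$R'$ and $c_a$, and further restrictions on $\vp_j$, will be different in
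(a) and (b).

\medskip
\emph{The flow condition.} Let $P\in K$, and choose $z_0$ with
$|z(P)-z_0|<r$. Then $B(P,r)$ lies over $\{|z-z_0|\le2r\}$. Consider the
model obtained just after the node $h$ assigned to $z_0$ was treated. The
functions $\xi_a$, $\log(z-h)$ and $\log(z-b)$ are defined on its surface
$S$, so $V$ pulls back to an open subset of $S$. In the corresponding part
of the chart $\Phi$, let $Z'$ be the complex tangential field whose
$z$-component is $V$.

On the hypersurface of this model, consider the trajectories of $Z'$ that
start in $\Phi(B\times\{|\zeta|\le\tau\})$ over $\{|z-z_0|\le2r\}$. They
keep $\zeta$ constant and keep $p$ in the interior of $A$ up to time
$\vp$. If the later perturbations are small enough, the trajectories on
$b\Omega$ with such initial points therefore stay in the chart up to time
$\vp$. Their $p$-components are still the lifted trajectories of $V$. Only
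finitely many $z_0$ have to be considered in each round.

As $b\Omega$ is nearly flat here, $1\le|Z'|\le1.01$. Put $Z=Z'/|Z'|$. Time
$\vp$ for $Z$ corresponds to a time in $[0.99\vp,\vp]$ for $Z'$. By
\eqref{cut}, $K\subseteq\Phi(B\times\{|\zeta|\le\tau\})$ and
$|\xi_a-c_a|\le\Theta$ on $K$. Thus \eqref{wind} shows that
$\cl F^\vp_Z(B(P,r)\cap K)$ misses $K$. Finally,
$Z=(V_1X_1+V_2X_2)/|X_1|$, where $X_1,X_2$ are the complex tangential
lifts of the coordinate fields of the $z$-plane. Locally, $V$ is a
divergence free function of $z$ alone. So $\dv Z$ is bounded independently
of $j$ and $P$.

\medskip
\emph{Proof of} (a). We carry along a nonzero real $f\in C_0^\infty(S)$,
supported where all $\sigma_i<0$, and keep its Rayleigh quotient
$\int|\nabla f|^2/\int f^2$ bounded. At the beginning of a round,
normalize $\int f^2=1$, and let $F_0$ be the supremum over $z$ of
$\sum_{z(p)=z}f(p)^2$. Choose $c$ so that all $\sigma_i<-c$ on $\supp f$.

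In an application of Lemma \ref{l2}, first multiply $f$ by a cutoff with
values in $[0,1]$ that vanishes near the zeros of $g$. Points have zero
capacity, so this can be done with an arbitrarily small change in the
Sobolev norm $H^1$. Then replace $f$ by $f(p)\psi(\im\xi)$. Here
$\psi\in C_0^\infty(\bb R)$ satisfies $\sum_k\psi(\theta+2\pi k)^2=1$, and
$\sum_k\psi'(\theta+2\pi k)^2$ is uniformly as small as we wish (normalize
a very wide bump function). Summing over the fibers shows that $\int f^2$
is unchanged and that $\int|\nabla f|^2$ increases arbitrarily little.
Choose $R'$ so that $|\xi|<R'$ on the new support. Just before the cut
\eqref{cut}, we may thus assume that the Rayleigh quotient has grown by at
most $2^{-j}$, that $\int f^2\ge1/2$, and that
$\sum_{z(p)=z}f(p)^2\le F_0$.

Fix a real $\psi_1\in C_0^\infty(\{|\xi|<1\})$ with $\int\psi_1^2=1$. For
$\mathbf c=(c_a)$, put
$f_{\mathbf c}=f\prod_a\Theta^{-1}\psi_1((\xi_a-c_a)/\Theta)$. When we
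integrate over all $\mathbf c$, the cross terms vanish, so
\[
\iint f_{\mathbf c}^2\,d\mathbf c=\int f^2,\qquad
\iint|\nabla f_{\mathbf c}|^2d\mathbf c
\le\int|\nabla f|^2+\frac C{\Theta^2}\sum_a\int f^2k_a .
\]
The last term is at most $CF_0\Theta^{-2}\vp^{-2}=C'F_0(r/\vp^2)^2$. Since
$F_0$ was fixed before $\vp$, and $r=o(\vp^2)$, we can make this smaller
than $2^{-j}$. Hence there is a $\mathbf c$ for which $f_{\mathbf c}\ne0$
and the total increase of the Rayleigh quotient is at most
$3\cdot2^{-j}$. Use this $\mathbf c$ in \eqref{cut}, and pass
$f_{\mathbf c}$ on to the next round.

In the model at the end of round $j$, with defining function $\rho$, put
\[
G_j=f(p)\,\vartheta(\zeta)\,\eta(\zeta+i\eta)^{-2},\qquad
u_j=G_j\,(\rho_w\,d\bar z-\rho_z\,d\bar w).
\]
Here $\vartheta\in C_0^\infty(\{|\zeta|<\tau\})$ equals $1$ near $0$. We
also cut $G_j$ off inside $\{\im\zeta<0\}$ to remove the pole. The form
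$u_j$ satisfies the $\bar\partial$-Neumann boundary condition, and
\[
Q(u_j)\le C\big(\|G_j\|^2+\|\bar\partial G_j\|^2
+\|(\rho_w\partial_z-\rho_z\partial_w)G_j\|^2\big),
\]
where $C$ depends only on the $C^2$ norm of $\rho$. On $D$, the field
$\rho_w\partial_z-\rho_z\partial_w$ annihilates $\zeta$ and $\bar\zeta$. As
$\eta\to0$, the function $\eta^2|\zeta+i\eta|^{-4}$ on the upper half plane
has constant mass and concentrates at $0$, so the terms with derivatives
of $\vartheta$ tend to zero. Thus $Q(u_j)\le C\|u_j\|^2$ for small $\eta$,
with $C$ independent of $j$.

Now keep $G_j$ fixed, and replace $\rho$ by the final defining function
in the formula for $u_j$. If the later perturbations are small enough in
$C^2$, the inequality persists on $\Omega$, with $2C$ in place of $C$. The
supports of the $u_j$ have volume at most $1/j$. So $u_j/\|u_j\|$
satisfies \eqref{seq}, and $N$ is not compact.

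\medskip
\emph{Proof of} (b). Let $\beta_t$, $0\le t\le1$, be planar Brownian
motion started at $(1+i\sqrt2)/10$, a point that is never a node. Let
$2p_*>0$ be the probability that $|\beta_t|<1/2$ throughout. We carry
along a base point of $S$ over $\beta_0$. We claim that the choices can be
made so that, after every round, the lift of $\beta$ from the base point
stays in $\{\sigma_i<0\text{ for all }i\}$ with probability greater than
$p_*$.

Taking $c$ small loses arbitrarily little probability. So does taking $R'$
large, because $\beta$ almost surely misses the nodes. Let $c_a$ be the
value of $\xi_a$ at the base point. The integral of $\omega_a$ along $\beta$
is a continuous local martingale with quadratic variation
$2\int_0^tk_a(\beta_s)ds$. The logarithmic bound for the Green function
gives
\[
\sup_z\bb E_z\int_0^1k_a(\beta_s)\,ds\le C\log(1/d).
\]
By the Markov property, the $q$-th moment of this integral is at most
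$q!\,(C\log(1/d))^q$. The Burkholder--Davis--Gundy inequality now bounds
the probability that $|\xi_a-c_a|$ reaches $\Theta$, for some $a$, by
\[
C_q\,\vp^{-2}\,\Theta^{-2q}\,(\log(1/d))^q .
\]
Here $\Theta=c_1\vp^{1-C_3}$ and $d=C_0\vp^{C_3}$. If $q(C_3-1)>1$, the
bound tends to zero with $\vp$. This proves the claim.

Suppose that $0\le\varphi\le1$ and $H_\varphi(\xi)\ge M|\xi|^2$ near
$b\Omega$. After sufficiently many rounds, $\Phi(A\times\{0\})$ lies in
this neighborhood, and $\varphi(\Phi(p,0))$ has Laplacian at least $4M$ on
$A$. Apply It\^o's formula to the lifted motion, stopped at time $1$ or on
leaving the interior of $A$. It gives $1\ge2Mp_*$. So $(P)$ fails, and
Theorem \ref{t2} is proved.

\bigskip
It remains to prove Theorem \ref{t3}. We construct a boundary that is
Levi flat except over a family of holes of small total capacity, so that
$(\widetilde P)$ fails. Complex tangential transport around a hole acts on
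the transverse coordinate by an affine map. Commutators of bounded length
in these maps produce translations of every small dyadic size, and no
function of high frequency is almost invariant under all of them.

\medskip
\emph{The domain.} Write $z=s+it$ and $\zeta=x+iy$, put
$\sigma=|z|^2+|\zeta|^2$, and let $\Omega_0=\{\chi(\sigma)<y\}$, as in
\eqref{rho0}. Its boundary contains $\Sigma=\{y=0,\ \sigma\le1\}$. Fix
$R>1$ with $\overline\Omega_0\subset B(0,R)$.

For each $k\ge k_0$, put $n=2^k$ and tile $[-1,1]^2$ by squares of side
$1/n$, the \emph{cells} of generation $k$. In each cell place $4n+1$ open
discs, the \emph{holes}, of radius $r_k=2^{-n^4/k}$. Their centers lie on
the vertical midline, at heights $i/(5n^2)$, $1\le i\le4n+1$, above the
bottom of the cell. Holes of different generations may overlap. Assign a
number $\theta_D$ to each hole $D$ in the cell: one hole gets $0$, and the
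other $4n$ get the numbers
\begin{equation}\label{exp}
2^{-e},\qquad e=n^4+i\,n^j,\quad0\le i<n,\quad0\le j\le3 .
\end{equation}
Let $\psi_D$ be a rescaled copy of a fixed bump function, positive exactly
on $D$ and with integral $1$. Summing over all holes, put
\[
p=\sum\theta_D\psi_D,\qquad q=2R\sum2^{-n^4}\psi_D .
\]
Generation $k$ contributes $O(2^{-n^4}r_k^{-m-2})$ to the $C^m$ norms. So
$p$ and $q$ are smooth, and they tend to $0$ in $C^\infty$ as
$k_0\to\infty$. For $|x|\le R$ we have $q/2\le px+q\le2q$. Set
\[
a=\int_{-\infty}^tp\,dt',\qquad b=\int_{-\infty}^tq\,dt',\qquad
X_0=\partial_s+(ax+b)\partial_x,\qquad Y_0=\partial_t .
\]
Using the Cauchy transform, solve $f_{\bar z}=-af/2$ and
$g_{\bar z}=-bf/2$ on $\{|z|<R+1\}$, with $f-1$ and $g$ tending to $0$ in
$C^\infty$ as $k_0\to\infty$. Let $\Omega$ be the image of $\Omega_0$ under
\[
(z,\zeta)\mapsto(z,w)=(z,f(z)\zeta+g(z)).
\]
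We keep $(s,t,x,y)$ as real coordinates. The complex structure is that of
$(z,w)$, and $k_0$ is large.

The field $\partial_x+i\partial_y$ is of type $(0,1)$. On $\{y=0\}$, so is
$X_0+iY_0$, since it annihilates $z$ and $w$. With $L_0=(X_0-iY_0)/2$, the
Levi form of $\{y=0\}$ is
\[
H_{-y}(L_0)=\partial(-y)([L_0,\bar L_0])
=\partial(-y)\big(-\tfrac i2(px+q)\partial_x\big)=\tfrac14(px+q)\ge0 .
\]
Now consider a boundary point with $\sigma>1$ and a unit complex tangent
vector $\xi$ there. We have $y=\chi(\sigma)\le C\chi'(\sigma)$ and
$|\partial y(\xi)|\le C\chi'(\sigma)$. So the point and the vector are within
$C\chi'(\sigma)$ of a point of $\{y=0\}$ and a complex tangent vector to
that hypersurface. The coefficients of $H_y$ are small in $C^1$, so
$H_{-y}(\xi)\ge-\chi'(\sigma)/4$. Also $H_\sigma(\xi)\ge1/2$. Hence
$H_{\chi(\sigma)-y}(\xi)\ge\chi'(\sigma)/4>0$. Thus $\Omega$ is
pseudoconvex, and
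\[
W=\Sigma\cap\{z\notin\cl D\},\qquad\cl D:=\text{the union of the holes}.
\]

\emph{Property $(\widetilde P)$ fails.} For a hole $D$ of generation $k$,
let $\eta_D$ be the logarithmic cutoff that equals $1$ on $D$ and $0$
outside the concentric disc of radius $\sqrt{r_k}$. Its squared $H^1$ norm
is $O(k/n^4)$, and generation $k$ has $O(n^3)$ holes. So
$\eta=\sup_D\eta_D$ has small $H^1$ norm. Fix a nonzero smooth $\varphi_0$
with compact support in the interior of $\Sigma$. For large $k_0$, the
function $v=\varphi_0\cdot(1-\eta(z))$ is nonzero. It vanishes off $W$, and
$X_0v,Y_0v\in L^2$. A multiple of $v^2dS$ is then a finite energy measure
on $W$, and Lemma \ref{l1}(i) and the Proposition apply.

\medskip
\emph{An estimate on cells.} Regard a function $v(z,x,y)$ as a function of
$z$ with values in $L^2(\bb R\times\bb R_+,dx\,dy)$, with norm $\|v(z)\|$.
For $U\subseteq\bb C$, put
\[
E_U(v)=\int_U\big(\|X_0v\|^2+\|Y_0v\|^2+\|v\|^2\big)ds\,dt,\qquad E=E_{\bb C}.
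\]
Let $\tau$ be the variable dual to $x$. Call a cell \emph{good} if its
central vertical strip, of width $1/(2n)$, meets no hole of an earlier
generation.

\begin{lem}\label{l3}
There are constants $\ell_0$ and $C$ with the following property. Let $k$
be large, let $\ell$ be an integer with $5n^4\le\ell+\ell_0<80n^4$, and
let $U$ be a good cell of generation $k$. If $v$ is smooth, rapidly
decreasing in $(x,y)$, and has its Fourier transform in $x$ supported in
$2^{\ell-1}\le|\tau|\le2^{\ell+1}$, then
\[
\int_U\|v\|^2\le\frac Cn\,E_U(v).
\]
\end{lem}

\begin{proof}
Put $h=1/n$, and translate so that $U=[0,h]^2$. An increasing affine map
$G$ of the $x$-axis acts unitarily by $\pi(G)v=\sqrt{G'}\,v\circ G$. Let
$G_{s,s',t}$ be the affine map obtained by solving $dx/ds=ax+b$ from $s$
to $s'$ at height $t$. Differentiating in $s'$ gives
\begin{equation}\label{par}
\|\pi(G_{s,s',t})v(s',t)-v(s,t)\|^2\le h\int_0^h\|(X_0+a/2)v(s'',t)\|^2ds'' .
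\end{equation}
By averaging, choose $s\in[h/4,h/3]$ and $s'\in[2h/3,3h/4]$ so that the
integrals of $\|Y_0v\|^2$ over the two vertical segments are at most
$CE_U/h$. On these segments, $v$ is then within $(CE_U)^{1/2}$ of
$v_0=v(s,0)$ and of $v_1=v(s',0)$, respectively. Next, for
$0\le i\le4n+1$, choose $t_i$ in the middle third of
$[ih/(5n),(i+1)h/(5n)]$ so that the right side of \eqref{par} is at most
$CnE_U$. With $G_i=G_{s,s',t_i}$, we get
$\|\pi(G_i)v_1-v_0\|^2\le CnE_U$. Therefore $g_i=G_{i-1}^{-1}G_i$ satisfies
\begin{equation}\label{inv}
\|\pi(g_i)v_0-v_0\|^2\le CnE_U .
\end{equation}
The same estimate holds for any word of bounded length in the
$g_i^{\pm1}$.

Write $g_i(x)=m_ix+c_i$. The rectangle $[s,s']\times[t_{i-1},t_i]$ contains
the $i$-th hole $D_i$ of $U$, and it meets no other hole of generation at
most $k$. Later generations contribute at most $2^{-15n^4}$ to the
integrals of $p$ and $q$. Now $\log m_i$ is the integral of $p$ over the
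rectangle. Also, with $x(\cdot)$ the solution that starts from $x(s)=0$,
\[
\partial_tG_{s,s',t}(0)=\int_s^{s'}\exp\Big(\int_{s''}^{s'}a\Big)\,(p\,x(s'')+q)\,ds'' ,
\]
so $c_i$ is comparable to the integral of $q$. Thus
\[
\log m_i=\theta_{D_i}+O(2^{-15n^4}),\qquad c_i\asymp2^{-n^4}.
\]

The commutator of $mx+c$ and $m'x+c'$ is the translation by
$(m-1)c'-(m'-1)c$. Start with the map belonging to the hole with
$\theta_D=0$, and take successive commutators with maps whose exponents in
\eqref{exp} are $e_1,\dots,e_\nu$, where $1\le\nu\le78$. All these
exponents are less than $2n^4$. So the result is a translation by an
amount comparable to $2^{-(n^4+e_1+\dots+e_\nu)}$. Expansion in base $n$
shows that every integer in $[5n^4,80n^4)$ has the form
$n^4+e_1+\dots+e_\nu$: use four exponents for the four lowest digits, and
take the others equal to $n^4$.

We conclude that \eqref{inv} holds for a translation by some
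$\delta\asymp2^{-\ell-\ell_0}$, with constants independent of $k$, $\ell$
and $\ell_0$. Fix $\ell_0$ so that $|\tau\delta|\le1$ for
$|\tau|\le2^{\ell+1}$. Then $|e^{i\tau\delta}-1|$ is bounded below on the
spectrum of $v_0$, and Plancherel's theorem gives $\|v_0\|^2\le CnE_U$.
Finally, \eqref{par}, with $s'$ now ranging over $[0,h]$, gives
$\int_U\|v\|^2\le Ch^2(\|v_0\|^2+E_U)\le CE_U/n$.
\end{proof}

Let $\cl B_k$ be the union of the cells of generation $k$ that are not
good. The centers of earlier holes lie on vertical grid lines of
generation $k$. So a hole $D$ that spoils a cell has radius
$r_D\ge1/(4n)$, and the cell lies in the concentric disc of radius
$r_D+2/n\le9r_D$. Since $\sum r_D^2<\infty$, dominated convergence shows
that the area $|\cl B_k\setminus\cl D|$ tends to zero. Moreover,
$\partial_s\|v\|^2=2\re\langle X_0v,v\rangle+a\|v\|^2$, so the function
$z\mapsto\|v(z)\|$ has squared $H^1$ norm at most $CE(v)$. As
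$H^1(\bb C)\subset L^4(\bb C)$, every measurable set $U$ satisfies
\begin{equation}\label{area}
\int_U\|v\|^2\le C|U|^{1/2}E(v).
\end{equation}

\medskip
\emph{Compactness.} Suppose that $u_j$ satisfies \eqref{seq}, and let
$\mu$ be a limit measure as in Lemma \ref{l1}(ii). We first show that
$\mu$ vanishes on the interior of $\Sigma$. Let $v_j$ be a coefficient of
$u_j$, multiplied by a fixed cutoff supported near a compact subset of
that interior. By \eqref{max}, $E(v_j)$ and
$\|(\partial_x+i\partial_y)v_j\|_{L^2}$ are bounded. We must show that
$v_j\to0$ in $L^2$. Over compact subsets of $\cl D$ this follows from
strict pseudoconvexity. By \eqref{area}, it then holds over all of
$\cl D$.

Take a smooth dyadic partition $\sum_{\ell\ge0}\chi_\ell(\tau)^2=1$, with
$\chi_\ell$ supported in $2^{\ell-1}\le|\tau|\le2^{\ell+1}$ for $\ell\ge1$.
Let $v_j^\ell$ be the result of applying the multiplier $\chi_\ell$ to
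$v_j$. The commutator of $X_0$ with $\chi_\ell$ is the multiplier
$-a\tau\chi_\ell'(\tau)$, so $\sum_\ell E(v_j^\ell)\le CE(v_j)$. On bounded
ranges of $\tau$, the partial Fourier transforms of the $v_j$ are bounded
in $H^1$ as functions of $(s,t,\tau,y)$. They have fixed compact support
in $(s,t,y)$ and tend to zero weakly. By Rellich's lemma, $v_j^\ell\to0$
in $L^2$ for each fixed $\ell$.

The intervals $[5n^4,80n^4)$, $n=2^k$, cover all large integers. So for
large $\ell$, Lemma \ref{l3} applies with some $k=k(\ell)\to\infty$.
Together with \eqref{area}, it gives
\[
\int_{\bb C\setminus\cl D}\|v_j^\ell\|^2
\le C\big(2^{-k}+|\cl B_k\setminus\cl D|^{1/2}\big)E(v_j^\ell).
\]
The factor in parentheses tends to zero as $\ell\to\infty$. Summing over
$\ell$ shows that $v_j\to0$ over $\bb C\setminus\cl D$ as well.

Hence $\mu$ is supported in $W\cap\{\sigma=1\}$. Two applications of Lemma
\ref{l1}(i) show that $\nabla_b\sigma$ and $\Delta_b\sigma$ vanish on
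$\supp\mu$. By \eqref{hess}, so does $H_\sigma(L)$. But $\sigma$ is strictly
plurisubharmonic, and $\mu$ is a probability measure. This contradiction
shows that $N$ is compact, and Theorem \ref{t3} is proved.

\bigskip\bigskip
\noindent{\large References:}

\begin{enumerate}
\item\label{BR}
V.~I. Bogachev and M. R\"ockner, Regularity of invariant measures on
finite and infinite dimensional spaces and applications, J. Funct. Anal.
{\bf 133}, 1995, pp.~168--223.
\item\label{C}
D.~W. Catlin, Global regularity of the $\bar\partial$-Neumann problem,
Proc. Sympos. Pure Math. {\bf 41}, 1984, pp.~39--49.
\item\label{CF}
M. Christ and S. Fu, Compactness in the $\bar\partial$-Neumann problem,
magnetic Schr\"odinger operators, and the Aharonov--Bohm effect, Adv.
Math. {\bf 197}, 2005, pp.~1--40.
\item\label{DA}
J.~P. D'Angelo, {\em Several Complex Variables and the Geometry of Real
Hypersurfaces}, CRC Press, 1993.
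\item\label{D}
M. Derridj, R\'egularit\'e pour $\bar\partial$ dans quelques domaines
faiblement pseudo-convexes, J. Differential Geom. {\bf 13}, 1978,
pp.~559--576.
\item\label{DV}
M.~D. Donsker and S.~R.~S. Varadhan, On a variational formula for the
principal eigenvalue for operators with maximum principle, Proc. Nat.
Acad. Sci. U.S.A. {\bf 72}, 1975, pp.~780--783.
\item\label{FS1}
S. Fu and E.~J. Straube, Compactness in the $\bar\partial$-Neumann
problem, {\em Complex Analysis and Geometry}, Ohio State Univ. Math. Res.
Inst. Publ. {\bf 9}, 2001, pp.~141--160.
\item\label{FS3}
S. Fu and E.~J. Straube, Semi-classical analysis of Schr\"odinger
operators and compactness in the $\bar\partial$-Neumann problem, J. Math.
Anal. Appl. {\bf 271}, 2002, pp.~267--282; correction, {\bf 280}, 2003,
pp.~195--196.
\item\label{Ko}
J.~J. Kohn, Boundary behavior of $\bar\partial$ on weakly pseudo-convex
manifolds of dimension two, J. Differential Geom. {\bf 6}, 1972,
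pp.~523--542.
\item\label{M}
P. Matheos, A Hartogs domain with no analytic discs in the boundary for
which the $\bar\partial$-Neumann problem is not compact, Ph.D. thesis,
UCLA, 1997.
\item\label{McN}
J.~D. McNeal, A sufficient condition for compactness of the
$\bar\partial$-Neumann operator, J. Funct. Anal. {\bf 195}, 2002,
pp.~190--205.
\item\label{MS1}
S. Munasinghe and E.~J. Straube, Complex tangential flows and compactness
of the $\bar\partial$-Neumann operator, Pacific J. Math. {\bf 232}, 2007,
pp.~343--354.
\item\label{MS2}
S. Munasinghe and E.~J. Straube, Geometric sufficient conditions for
compactness of the complex Green operator, J. Geom. Anal. {\bf 22}, 2012;
arXiv:1010.3665.
\item\label{Si}
N. Sibony, Une classe de domaines pseudoconvexes, Duke Math. J. {\bf 55},
1987, pp.~299--319.
\item\label{St1}
E.~J. Straube, Geometric conditions which imply compactness of the
$\bar\partial$-Neumann operator, Ann. Inst. Fourier {\bf 54}, 2004,
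pp.~699--710.
\item\label{St2}
E.~J. Straube, {\em Lectures on the $L^2$-Sobolev Theory of the
$\bar\partial$-Neumann Problem}, European Mathematical Society, 2010.
\item\label{WYZ}
Q. Wang, Y. Yuan and X. Zhang, Analytic discs and compactness of the
$\bar\partial$-Neumann operator, preprint 2026, arXiv:2609.01561.
\item\label{W}
J. Wermer, Polynomially convex hulls and analyticity, Ark. Mat. {\bf 20},
1982, pp.~129--135.
\end{enumerate}

\end{document}
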